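\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE{\bf Moving Superposed Kinklike and Pulselike Solutions of Nonlocal
Nonlinear Equations and Their Classification}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4in}
\noindent{\bf Abstract:}

We find necessary and sufficient conditions for a sum of any number of shifted
$\dn$, $\cn$ or $\sn$ functions, with time-dependent amplitudes and real
positions, to solve Yang's nonlocal nonlinear Schr\"odinger (NLS) equation. For
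each of the three functions we obtain explicit two-term solutions whose
separation oscillates with arbitrary amplitude, as well as moving solutions with
any even number of terms. They do not solve the local NLS. In the hyperbolic case
we prove that Yang's equation allows a superposition of up to two pulses or up to
four kinks, and no more. The Ablowitz-Musslimani nonlocal NLS is far more rigid:
its two-term periodic superpositions are all stationary, and its only hyperbolic
superposition is a kink-antikink pair. Finally, we classify the two-term
travelling waves with a real shift for the nonlocal modified Korteweg-de Vries
(mKdV) and Hirota equations. They include a $\cn$ superposition.

\section{Introduction}

The nonlocal NLS equations of Ablowitz and Musslimani \cite{abm} and of Yang
\cite{yang} couple the field at $x$ to the field at $-x$. Yang's equation
describes a Manakov system whose two components are mirror images of each other.
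Khare and Saxena \cite{ks1} found that both equations, and also the nonlocal mKdV
and Hirota equations, have {\it superposed} solutions
$\sn(x+\Delta)\pm\sn(x-\Delta)$ and $\dn(x+\Delta)\pm\dn(x-\Delta)$. These
solutions have two terms, a rigid profile, and a shift $\Delta$ fixed by the
modulus. They are even or odd, so they also solve the corresponding local
equations. The same authors asked why no $\cn$ superposition appears, whether two
hyperbolic kinks or pulses can be superposed, and whether superposed solutions
are bound states.

They later obtained stationary $\cn$, two-kink and two-pulse superpositions in
different models, namely coupled nonlocal equations with suitably chosen coupling
constants \cite{ks2}. They also added further stationary and travelling waves for
the original four equations \cite{ks3}. The stationary solutions of the
Ablowitz-Musslimani equation are studied in general in \cite{xu}. For the Manakov
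system there are theta-function solutions \cite{ceek,eei} and dark multisoliton
solutions \cite{owy}. We expect these large families to contain the solutions of
Yang's equation given below, but they do not tell us which members are
mirror-symmetric finite sums of kinks or pulses.

Here we answer the three questions within the original equations, and we replace
examples by classifications. The main step is to let the amplitudes and positions
depend on time and to include a carrier wave. As far as we know, the criterion of
Theorem 1, the explicit oscillating superpositions, the sharp bounds of Theorem 3
and the other completeness statements are new.

Our tools are classical. Pole expansions go back to Airault, McKean and Moser
\cite{amm}. The link between the time-dependent Schr\"odinger equation and the
elliptic Calogero-Moser system is due to Krichever \cite{kri}. The Lax pair is
Calogero's \cite{cal}, and the matrix solution of the hyperbolic system is that
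of Olshanetsky and Perelomov \cite{op}. We treat the NLS as a linear equation
with a self-consistent potential, as in \cite{dmkm}. Our contribution is the
analysis of the nonlocal self-consistency condition.

The paper is arranged as follows. Secs. 2 and 3 treat the periodic and the
hyperbolic superpositions for Yang's equation. Sec. 4 treats the
Ablowitz-Musslimani equation, and Sec. 5 the nonlocal mKdV and Hirota equations.
Sec. 6 contains a summary and open problems. Theorems 1 to 4 are proved in
Appendices A to D.

\section{Periodic Superposed Solutions of Yang's Version of Nonlocal NLS}

Yang's equation is
\be\label{yang}
i\psi_t+\psi_{xx}+g\left[|\psi(x,t)|^2+|\psi(-x,t)|^2\right]\psi=0\,,\qquad g=\pm1\,.
\ee
We set the width to one, since $\psi\to\delta\,\psi(\delta x,\delta^2t)$ restores
it. Jacobi functions have parameter $m$ unless another one is shown, and $K,K'$
are the complete elliptic integrals \cite{as}. In this section $0<m<1$. We treat
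the three building blocks $f$ together, using the table
\begin{center}
\begin{tabular}{c|ccccc}
$f$ & $h$ & $\epsilon$ & $\gamma$ & $f(x+2K)/f(x)$ & $f(x+2iK')/f(x)$\\ \hline
$\dn$ & $\cs$ & $1$ & $1$ & $1$ & $-1$\\
$\sqrt m\,\cn$ & $\ds$ & $1$ & $m$ & $-1$ & $-1$\\
$\sqrt m\,\sn$ & $\ns$ & $-1$ & $0$ & $-1$ & $1$
\end{tabular}
\end{center}
In each row $h$ is odd and $f(-x)=\epsilon f(x)$. With $U=\ns^2$ and a constant
$r$ such that $r^2=-\epsilon$,
\be\label{basic}
f(z+iK')=r\,h(z)\,,\qquad h^2=U-\gamma\,,\qquad \epsilon f^2=\dn^2+\gamma-1\,.
\ee

On some time interval consider the superposition
\be\label{ans}
\psi=e^{i\kappa x}\chi\,,\qquad \chi=\sum_{j=1}^N a_j(t)\,f(x-x_j(t))\,.
\ee
Here $\kappa$ is a real constant, the $a_j$ are smooth and complex, and the $x_j$
are smooth, real and distinct modulo $2K$. Every position has a mirror partner
$x_{j'}\equiv-x_j$ (mod $2K$), possibly with $j'=j$. We allow $a_j=0$ but not
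$a_j=a_{j'}=0$. Mirror symmetry of the positions is thus no restriction, because
missing partners can be added with zero amplitude.

Put $x_{jk}=x_j-x_k$ and $p_j=\dot x_j/2$. Define Hermitian matrices $L$ and $M$ by
\be\label{LM}
L_{jj}=p_j\,,\quad L_{jk}=ih(x_{jk})\,,\quad
M_{jj}=2\sum_{l\ne j}\cs^2(x_{jl})\,,\quad M_{jk}=2h'(x_{jk})\,,
\ee
where $j\neq k$.

\medskip
{\bf Theorem 1.} {\it The superposition (\ref{ans}) solves Eq. (\ref{yang}) if and
only if $g=\epsilon$ and}
\begin{gather}
\ddot x_j=-4\sum_{k\ne j}U'(x_{jk})\,,\label{newton}\\
La=\kappa a\,,\label{eig}\\
i\dot a=(M+\kappa^2+m-1-\gamma-V_0)\,a\,,\label{evol}\\
|a_j|^2+|a_{j'}|^2=2\,,\label{self}
\end{gather}
{\it where $V_0(t)=2\epsilon|\chi(0,t)|^2-2\sum_j\dn^2(x_j)$. Moreover, take any
mirror-symmetric initial positions and velocities, and amplitudes which at $t=0$
satisfy (\ref{eig}), (\ref{self}) and}
\be\label{self2}
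\sum_{k\ne j}h'(x_{jk})\im(\bar a_ja_k)+\sum_{k\ne j'}h'(x_{j'k})\im(\bar a_{j'}a_k)=0
\ee
{\it for all $j$. These data generate a smooth solution of the form (\ref{ans})
for all real $x$ and $t$.}

\medskip
Thus the constituents move as Calogero-Moser particles with the repulsive pair
potential $U$. For every $N$, existence is decided by finitely many equations at
one instant.

We now solve these conditions for $x_1=-x_2=\Delta(t)$. Write $y=2\Delta$ and
choose any minimal separation $y_0\in(0,K]$. The solutions have the common form
\be\label{two}
\psi=\sqrt2\,e^{i[\kappa x+\phi(t)]}
\left[\cos\frac{\theta(t)}2\,f(x-\Delta)-i\sin\frac{\theta(t)}2\,f(x+\Delta)\right],
\ee
where $\theta$ is continuous, and $y\in[y_0,2K-y_0]$ is given by
\be\label{sep}
\cn(y)=\cn(y_0)\cn(\tau,\mu)\,,\qquad \tau=4\ds(y_0)\,t\,,\qquad \mu=m\cd^2(y_0)\,.
\ee

{\bf Solution I}

With $f=\dn$, Eq. (\ref{two}) is an exact solution provided $g=1$,
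$\kappa=\cs(y_0)$ and
\be\label{s1}
e^{i\theta}=\frac{\sn(\tau,\mu)+i\sn(y_0)\cn(\tau,\mu)}{\sn(y)}\,,\qquad
\dot\phi=2-m-\kappa^2-2\cs^2(y)\,.
\ee

{\bf Solution II}

With $f=\sqrt m\cn$, it is an exact solution provided $g=1$, $\kappa=\ds(y_0)$ and
\be\label{s2}
e^{i\theta}=\frac{\cd(y_0)\sn(\tau,\mu)+i\sn(y_0)\dn(\tau,\mu)}{\sn(y)}\,,\quad
\dot\phi=4m-3-\kappa^2-2\cs^2(y)\,.
\ee
In particular, $y_0=K$ gives the stationary $\cn$ superposition
\be\label{cnstat}
\psi=\sqrt m\,e^{i[\sqrt{1-m}\,x+(5m-4)t]}\left[\cn(x-K/2)-i\cn(x+K/2)\right].
\ee

{\bf Solution III}

With $f=\sqrt m\sn$, it is an exact solution provided $g=-1$, $\kappa=\ns(y_0)$ and
\be\label{s3}
e^{i\theta}=\frac{\cn(y_0)\sn(\tau,\mu)+i\sn(y_0)}{\sn(y)}\,,\qquad
\dot\phi=-3-m-\kappa^2-2\cs^2(y)\,.
\ee

To derive these three solutions, let $p=p_1=\dot y/4$. Eq. (\ref{newton}) reads
$\dot p=-2U'(y)$ and has the integral $p^2+U(y)=U(y_0)$. For $Y=\cn(y)$ this is
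\[
\dot Y^2=16\ns^2(y_0)\,(1-m+mY^2)\,(\cn^2(y_0)-Y^2)\,,
\]
whose solution is (\ref{sep}). It follows that $\dn(y)=\dn(y_0)\dn(\tau,\mu)$ and
$p=\cs(y_0)\sn(\tau,\mu)/\sn(y)$.

The eigenvalues of $L$ are $\pm\sqrt{p^2+h^2(y)}=\pm h(y_0)$. Take
$\kappa=h(y_0)>0$ and define $\theta$ by $\kappa e^{i\theta}=p+ih(y)$. This gives
the stated values of $e^{i\theta}$, and differentiating gives $\dot\theta=4h'(y)$.
The eigenvectors which obey (\ref{self}) are
$a=\sqrt2e^{i\phi}(\cos\frac\theta2,-i\sin\frac\theta2)$. Since $a_1\bar a_2$ is
imaginary, $|\chi(0,t)|^2=2f^2(\Delta)$, so $V_0=4(\gamma-1)$. Eq. (\ref{evol})
now reduces to $\dot\theta=4h'(y)$, which already holds, and
\[
\dot\phi=5\gamma-3-m-\kappa^2-2\cs^2(y)\,.
\]
Solution I at $y_0=K$, where $\kappa=0$, follows by continuity.

Note that $|\psi(x,t)|^2-|\psi(-x,t)|^2=2\cos\theta\,[f^2(x-\Delta)-f^2(x+\Delta)]$.
For $y_0<K$ the potential in Eq. (\ref{yang}) is therefore not a multiple of
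$|\psi|^2$, and Solutions I to III do not solve the local NLS.

Two more families arise when $L=0$. They are derived in Appendix B. With
$f_\pm=f(x\pm\Delta)$ and complex constants $A,B$, both have the form
\be\label{beat}
\psi=Ae^{i\omega_+t}(f_-+f_+)+Be^{i\omega_-t}(f_--f_+)\,.
\ee

{\bf Solution IV}

With $f=\dn$ and $\Delta=K/2$, Eq. (\ref{beat}) is an exact solution provided
\be
g=1\,,\quad |A|^2+|B|^2=1\,,\quad
\omega_\pm=2-m+\sqrt{1-m}\left[4(|A|^2-|B|^2)\pm2\right].
\ee

{\bf Solution V}

With $f=\sqrt m\sn$ and $\Delta=iK'/2$, Eq. (\ref{beat}) and its translate by $K$
are exact solutions provided
\be
g(|B|^2-|A|^2)=1\,,\qquad \omega_\pm=-1-m+\sqrt m\left[4g(|A|^2+|B|^2)\mp2\right].
\ee

The three solutions of Yang's equation that are written with shifts $\pm\Delta$
in \cite{ks1} are cases of Solutions IV and V with $AB=0$. The list is now
complete, even if $\Delta$ is complex.

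\medskip
{\bf Theorem 2.} {\it Let $\Lambda=2K\mathbb Z+2iK'\mathbb Z$. Suppose that}
\be\label{ans2}
\psi=e^{i\kappa x}\left[a_1(t)f(x-\Delta(t))+a_2(t)f(x+\Delta(t))\right],
\ee
{\it with $\kappa$ real, $a_1a_2\ne0$, $\Delta$ complex and $2\Delta\notin\Lambda$,
is finite for real $x$ and solves Eq. (\ref{yang}). Then $\psi$ is one of
Solutions I to V, up to a constant phase, a time shift and the reflection
$x\to-x$.}

\medskip
This explains why no $\cn$ superposition was found in \cite{ks1}. Without a
carrier wave one needs $h(2\Delta)=0$, and the poles of $\psi$ must be symmetric
under complex conjugation. The zeros of $\cs$ and $\ns$ are compatible with this
symmetry. The zero $K+iK'$ of $\ds$ is not.

We next give solutions with arbitrarily many terms. Let $n\ge1$ and $d=2K/n$, and
let $\zeta$ be any root of $\zeta^n=f(x+2K)/f(x)$. Define
\be\label{F}
F(x)=\sum_{l=0}^{n-1}\zeta^lf(x-ld)\,,\quad
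H(x)=\sum_{l=0}^{n-1}\zeta^lh(x-ld)\,,\quad
\kappa_0=-i\sum_{l=1}^{n-1}\zeta^lh(ld)\,.
\ee
All the summands are $n$-periodic in $l$.

\medskip
{\bf Solution VI}

The function $\psi=e^{i(\kappa_0x+\omega_0t)}F(x)$ is an exact solution provided
$g=\epsilon$ and
\be
\omega_0=1-m+\gamma-\kappa_0^2+V_0-2\sum_{l=1}^{n-1}\left[\cs^2(ld)+\zeta^lh'(ld)\right].
\ee
Indeed, the points $x_l=ld$ are an equilibrium of (\ref{newton}). By periodicity
in $l$, the vector $a_l=\zeta^l$ is an eigenvector of both $L$ and $M$, and it
obeys (\ref{self}). Hermiticity makes $\kappa_0$ and $\omega_0$ real. This
solution is a stationary wave of the local NLS, in general with a nontrivial
phase \cite{ccr}, written as a sum in the manner of \cite{ksu}.

\medskip
{\bf Solution VII}

For any $\Delta(0)\in(0,K/n)$ and any real $\dot\Delta(0)$ there is a $2n$-term
solution
\be
\psi=e^{i\kappa x}\left[a_+(t)F(x-\Delta(t))+a_-(t)F(x+\Delta(t))\right],
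\ee
provided $g=\epsilon$ and, with $y=2\Delta$,
\be
\ddot y=-8\sum_{l=0}^{n-1}U'(y-ld)\,,\qquad
\kappa=\kappa_0\pm\sqrt{\dot y^2/16+|H(y)|^2}\,.
\ee
The first equation is (\ref{newton}) for the positions $\pm\Delta+ld$. The vectors
with entries $\zeta^la_\pm$ form a two-dimensional space which is invariant under
$L$ and $M$. On this space $L$ has diagonal entries $\kappa_0\pm\dot y/4$ and upper
off-diagonal entry $iH(y)$. At $t=0$ take an eigenvector with
$|a_+|^2+|a_-|^2=2$, and evolve it by (\ref{evol}). It remains an eigenvector with
the same eigenvalue by Eq. (\ref{lax}) below, and its norm is conserved. Since
reflection exchanges the two sublattices, (\ref{self}) holds at all times.

\section{Hyperbolic Superposed Solutions of Yang's Version of Nonlocal NLS}

We now set $m=1$. With the same conventions for the real positions, consider
\begin{align}
\psi&=e^{i\kappa x}\sum_{j=1}^Na_j(t)\sech(x-x_j(t))\,,\label{pul}\\
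\psi&=e^{i\kappa x}\Big[c(t)+\sum_{j=1}^Na_j(t)\tanh(x-x_j(t))\Big].\label{kin}
\end{align}
In both cases $L$ denotes the matrix (\ref{LM}) with $h=\csch$. Its eigenvalues
are conserved by (\ref{newton}). Let $X={\rm diag}(e^{2x_j})$,
${\bf 1}=(1,\dots,1)^T$ and ${\cal A}=X^{1/2}(L+i)X^{-1/2}$.

\medskip
{\bf Theorem 3.} {\it (i) Eq. (\ref{yang}) has a solution (\ref{pul}) if and only
if $g=1$ and $N\le2$. Up to the symmetries listed in Theorem 2, the solutions are
$e^{it}\sech x$ and Solution VIII below.

(ii) It has a solution (\ref{kin}) if and only if $g=-1$ and $N\le4$. Up to a
constant phase, the solutions are exactly}
\be\label{kinsol}
\psi=\rho\,e^{i[\kappa x-(\kappa^2+2\rho^2)t]}
\Big[1+\sum_jq_j\big(1+\tanh(x-x_j)\big)\Big],\quad q=i(\kappa-{\cal A})^{-1}{\bf 1}\,,
\ee
{\it where $\rho>0$ is constant, the $x_j$ obey (\ref{newton}), and every
eigenvalue $P$ of $L$ satisfies}
\be\label{quart}
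P^4-(2\kappa^2+\rho^2-2)P^2+(1+\kappa^2)(1+\kappa^2-\rho^2)=0\,.
\ee

The motion is explicit: the numbers $e^{2x_j(t)}$ are the eigenvalues of
$e^{2tL(0)}X(0)e^{2tL(0)}$ (see Appendix C). Mirror symmetry makes the spectrum of
$L$ symmetric about zero. Hence for $N=1,2$ any real $\kappa$ is allowed in (ii),
and (\ref{quart}) fixes $\rho^2>0$.

The derivation of Solutions I to III remains valid at $m=1$. For any $y_0>0$,
Eq. (\ref{sep}) becomes
\be\label{seph}
\cosh y=\cosh y_0\cosh\tau\,,\qquad \tau=4t/\sinh y_0\,.
\ee

{\bf Solution VIII: Two Pulses}

Eq. (\ref{two}) with $f=\sech$ is an exact solution provided $g=1$,
$\kappa=\csch y_0$ and
\be
e^{i\theta}=\frac{\tanh\tau+i\tanh y_0\sech\tau}{\tanh y}\,,\qquad
\dot\phi=1-\kappa^2-2\csch^2y\,.
\ee
As $t$ runs from $-\infty$ to $\infty$, the amplitude passes entirely from one
pulse to the other. Yang observed such a moving wave with a sudden position shift
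among his two-soliton solutions \cite{yang}. Here we claim only its superposed
form and its uniqueness.

\medskip
{\bf Solution IX: Two Kinks}

Eq. (\ref{two}) with $f=\tanh$ is an exact solution provided $g=-1$,
$\kappa=\coth y_0$ and
\be
e^{i\theta}=\frac{\sech y_0\tanh\tau+i\tanh y_0}{\tanh y}\,,\qquad
\dot\phi=-4-\kappa^2-2\csch^2y\,.
\ee
Here $c=0$ and $\rho^2=2$. Unlike a kink-antikink pair, $e^{-i\kappa x}\psi$ has
opposite nonzero limits at $x=\pm\infty$.

\medskip
{\bf Solution X: Three Kinks}

For any $P>0$, Eq. (\ref{kinsol}) with positions $\Delta,0,-\Delta$ is an exact
solution provided $g=-1$, $\kappa^2=(P^2+1)/3$, $\rho^2=(P^2+4)/3$ and
\be\label{three}
\cosh2\Delta=\frac{2+\sqrt{(P^2+1)(P^2+4)}\,\cosh4Pt}{P^2}\,.
\ee
Indeed, the eigenvalues of $L$ are $0$ and $\pm P$, where
$P^2=\dot\Delta^2/4+2\csch^2\Delta+\csch^22\Delta$. All three satisfy
(\ref{quart}). For $Y=\cosh2\Delta$ the expression for $P^2$ reads
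$\dot Y^2=16(P^2Y^2-4Y-P^2-5)$, which gives (\ref{three}).

\medskip
{\bf Solution XI: Four Kinks}

Choose arbitrary initial positions $\pm x_1,\pm x_2$ with $x_1>x_2>0$, and
arbitrary mirror-symmetric velocities. Let $\pm P_1,\pm P_2$ be the eigenvalues of
$L$, and put $s=P_1^2+P_2^2+4$. Then Eq. (\ref{kinsol}) is an exact solution
provided $g=-1$ and
\be
1+\kappa^2=\frac{s+\sqrt{s^2+12P_1^2P_2^2}}{6}\,,\qquad \rho^2=s-2(1+\kappa^2)\,.
\ee
These relations say that $P_1^2$ and $P_2^2$ have the sum and the product required
by (\ref{quart}). They always give $\kappa^2>0$ and $\rho^2>0$, because $s>4$ and
$4P_1^2P_2^2<s^2$. Thus every mirror-symmetric Calogero-Moser motion of four
particles is realized by kinks, while no motion of five or more is.

\section{Superposed Solutions of the Ablowitz-Musslimani Version of Nonlocal NLS}

For the equation
\be\label{am}
i\psi_t+\psi_{xx}+2g\,\psi^2(x,t)\,\psi^*(-x,t)=0\,,\qquad g=\pm1\,,
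\ee
the same freedom gives far fewer solutions. Note that an even (odd) function
solves (\ref{am}) exactly when it solves (\ref{yang}) with coupling $g$ ($-g$).

\medskip
{\bf Theorem 4.} {\it Let $\psi$ solve Eq. (\ref{am}) and have the form assumed in
Theorem 2, or the form (\ref{pul}) or (\ref{kin}). Then $\kappa=0$ and $\psi$ is
even or odd. More precisely:

(i) In the periodic case, $\psi$ is Solution IV or V with $AB=0$.

(ii) For pulses, $N=1$.

(iii) For kinks, either $N=1$, or $N=2$ and
$\psi=c(t)+a_1(t)[\tanh(x-\Delta)-\tanh(x+\Delta)]$.}

\medskip
Case (i) consists of the four superposed solutions of Eq. (\ref{am}) in
\cite{ks1}, together with the translates by $K$ of the two built from $\sn$. The
pair in (iii) is Eq. (\ref{kinsol}) with $\kappa=0$, the familiar symmetric
collision of two grey solitons of the local NLS. Hence, within these classes,
Eq. (\ref{am}) has no two-term $\cn$ solution and no sum of two pulses or of two
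kinks, however the amplitudes and positions depend on time.

\section{Superposed Solutions of Nonlocal mKdV and Hirota Equations}

We use the nonlocal Hirota equation in the form given in \cite{ks1},
\be\label{hir}
iu_t+\alpha(u_{xx}+2Wu)+i\beta(u_{xxx}+6Wu_x)=0\,,\qquad W=g\,u(x,t)\,u(-x,-t)\,,
\ee
with real $\alpha,\beta$ and $g=\pm1$. For $\alpha=0$ and $\beta=1$ it is the
nonlocal mKdV equation, here with a complex field.

Let $e^{i(\kappa_0x+\omega_0t)}\chi(x)$ solve Eq. (\ref{yang}) with coupling
$\epsilon$, and suppose that $\chi(-x)=\epsilon\overline{\chi(x)}$. Put
\be
\lambda=\omega_0+\kappa_0^2\,,\qquad
J=2\epsilon\left[\im(\bar\chi\chi')+\kappa_0|\chi|^2\right],\qquad
C=2(J-\kappa_0\lambda)\,.
\ee
Then $J$ is constant, and for every real $\kappa$
\be\label{hsol}
u=\sqrt g\,e^{i(\kappa x+\omega t)}\chi(\xi)\,,\qquad \xi=x-vt\,,
\ee
solves Eq. (\ref{hir}) provided
\be\label{vom}
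\begin{split}
v&=2\alpha(\kappa-\kappa_0)+\beta(\lambda-4\kappa_0^2+6\kappa\kappa_0-3\kappa^2)\,,\\
\omega&=\alpha(\lambda-\kappa^2)-\beta(C+3\kappa\lambda-\kappa^3)\,.
\end{split}
\ee

To see this, let $\tilde\chi(\xi)=\chi(-\xi)$, so that
$W=\chi\tilde\chi=\epsilon|\chi|^2$. Eq. (\ref{yang}) reads
\be\label{o2}
\chi''+2W\chi=-2i\kappa_0\chi'+\lambda\chi\,.
\ee
This equation and its reflection show that
$iJ=\chi'\tilde\chi-\chi\tilde\chi'+2i\kappa_0W$ is constant. Differentiate
(\ref{o2}) and add the identity $4W\chi'-2W'\chi=2i(J-2\kappa_0W)\chi$. The result is
\be\label{o3}
\chi'''+6W\chi'=(\lambda-4\kappa_0^2)\chi'+iC\chi\,.
\ee
By (\ref{o2}) and (\ref{o3}), substituting (\ref{hsol}) in (\ref{hir}) leaves a
linear combination of $\chi'$ and $\chi$. Its two coefficients vanish under
(\ref{vom}).

\medskip
{\bf Solution I}

Eq. (\ref{cnstat}) gives the $\cn$ superposition
\be
\chi=\sqrt m\left[e^{i\pi/4}\cn(\xi-K/2)+e^{-i\pi/4}\cn(\xi+K/2)\right],
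\ee
with $\kappa_0=\sqrt{1-m}$, $\lambda=4m-3$ and $C=6\sqrt{1-m}$. Here and in the
next solution, $J$ is evaluated at $\xi=K/2$.

\medskip
{\bf Solution II}

Solution III of Sec. 2 at $y_0=K$ gives an $\sn$ superposition with a real shift,
\be
\chi=\sqrt m\left[e^{i\pi/4}\sn(\xi-K/2)+e^{-i\pi/4}\sn(\xi+K/2)\right],
\ee
with $\kappa_0=1$, $\lambda=-3-m$ and $C=6(1-m)$.

\medskip
{\bf Solution III}

Replacing $l$ by $-l$ in (\ref{F}) shows that $F(-x)=\epsilon\overline{F(x)}$.
Hence $\chi=F$ gives an $n$-term travelling wave for every $n$ and for each of
$\dn$, $\cn$ and $\sn$.

\medskip
In each case $\chi$ may be replaced by $\bar\chi$ if the signs of $\kappa_0$ and
$C$ are reversed. Since $W=\epsilon|u|^2$, these waves also solve the local Hirota
equation. We now show that nonlocality allows no further two-term waves.

\medskip
{\bf Theorem 5.} {\it Let $\beta\ne0$, $0<m\le1$ and $0<\Delta<K$, and let
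$a_1,a_2$ be nonzero constants. Then
$u=e^{i(\kappa x+\omega t)}[a_1f(\xi-\Delta)+a_2f(\xi+\Delta)]$ solves
Eq. (\ref{hir}) for some real $\kappa,v,\omega$ if and only if $m<1$,
$\Delta=K/2$, $ga_1a_2=1$, and $a_2/a_1=\pm1$ for $\dn$ or $a_2/a_1=\pm i$ for
$\cn$ and $\sn$.}

\medskip
{\it Proof.} Existence follows from the construction above. For $\dn$ one applies
it to $f_-+f_+$ and $i(f_--f_+)$, which are the profiles found in \cite{ks1}.

Conversely, let $\chi$ be the bracket, so that $W=g\chi\tilde\chi$. For some
constants $\nu_0,\nu_1,\nu_2$, Eq. (\ref{hir}) reads
\[
i\beta(\chi'''+6W\chi')+\nu_2(\chi''+2W\chi)+\nu_1\chi'+\nu_0\chi=0\,.
\]
The function $\tilde\chi$ obeys the same equation with the signs of $\beta$ and
$\nu_1$ reversed. Put $z=\xi-\Delta-iK'$, and expand
$\chi\propto z^{-1}+b+cz+\cdots$ and
$\tilde\chi\propto z^{-1}+\tilde b+\tilde cz+\cdots$. The order $z^{-4}$ gives
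$W=-z^{-2}+\cdots$, that is, $ga_1a_2=1$. The order $z^{-3}$ gives $b+\tilde b=0$.
Adding the orders $z^{-2}$ of the two equations then gives $c=\tilde c$. By
(\ref{basic}), with $\sigma=a_2/a_1$, the last two conditions are
\[
(\sigma+\sigma^{-1})\,h(2\Delta)=0\,,\qquad(\sigma-\sigma^{-1})\,h'(2\Delta)=0\,.
\]
So $h$ or $h'$ vanishes at $2\Delta$. For $m<1$ the only such zeros in $(0,2K)$
are $\cs(K)=\ds'(K)=\ns'(K)=0$, and they give the stated values of $\sigma$. For
$m=1$ there are none. $\square$

\section{Conclusion and Open Problems}

We have reduced the superposition problem for Yang's nonlocal NLS, with any number
of real positions, to conditions on the initial data. We have solved it completely
for a periodic pair with shifts $\pm\Delta$ and for any number of hyperbolic terms.

The three questions of \cite{ks1} have the following answers. A $\cn$
superposition exists for the Yang, mKdV and Hirota equations once a relative phase
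and a carrier wave are allowed. Yang's equation supports sums of up to two
hyperbolic pulses and up to four kinks, while the Ablowitz-Musslimani equation
supports only the kink-antikink pair. Finally, superpositions with real shifts in
Yang's equation are not bound states. Their constituents repel according to
(\ref{newton}), and the stationary periodic ones are equilibria of this repulsion
on a circle.

Some problems remain.
\begin{enumerate}
\item For $0<m<1$ and $N\ge3$, Theorem 1 is a criterion rather than a list. Does
it allow motions other than those of Solutions VI and VII?
\item For the nonlocal mKdV and Hirota equations we have classified only two-term
travelling waves. How many kinks can be superposed there?
\item Are the oscillating solutions stable under perturbations which leave the
class (\ref{ans})?
\end{enumerate}

\bigskip
\noindent{\bf Appendix A: Proof of Theorem 1}

All functions below are meromorphic in $x$, so identities valid for real $x$ hold
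for complex $x$. We continue $|\chi|^2$ as $I(x)=\chi(x)\overline{\chi(\bar x)}$,
which has periods $2K$ and $2iK'$.

\medskip
{\it Step 1: the linear equation.} Suppose that
\be\label{V}
V=2\sum_j\dn^2(x-x_j)+V_0(t)\,,
\ee
and let $E=e^{-i\kappa x}(i\psi_t+\psi_{xx}+V\psi)$. With $z=x-x_j-iK'$,
Eq. (\ref{basic}) and $U(z)=z^{-2}+(1+m)/3+O(z^2)$ give
\[
\chi/r=a_jz^{-1}+b_j+c_jz+\cdots\,,\qquad V=-2z^{-2}+V_j+O(z)\,,
\]
where
\begin{gather*}
b_j=\sum_{k\ne j}h(x_{jk})a_k\,,\qquad
c_j=\Big(\frac{1+m}6-\frac\gamma2\Big)a_j+\sum_{k\ne j}h'(x_{jk})a_k\,,\\
V_j=V_0+2-\tfrac23(1+m)-M_{jj}\,.
\end{gather*}
The triple pole of $E$ cancels, and
\be\label{E}
\frac Er=\frac{2i[(p_j-\kappa)a_j+ib_j]}{z^2}
+\frac{i\dot a_j-2c_j+(V_j-\kappa^2)a_j}{z}+O(1)\,.
\ee
Thus $E$ has no poles exactly when (\ref{eig}) and (\ref{evol}) hold. In that case
$E$ is bounded and entire, and it changes sign under a shift by $2K$ or $2iK'$.
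Hence $E=0$. This step does not require the $x_j$ or $V_0$ to be real.

\medskip
{\it Step 2: the Lax identity.} For all three choices of $h$, the addition theorems
give
\[
h(x)h'(y)-h'(x)h(y)=h(x+y)\,[U(x)-U(y)]\,.
\]
In $[L,M]_{jk}$ with $j\neq k$, this cancels every term involving a third index
and leaves $2(p_j-p_k)h'(x_{jk})$. Also $[L,M]_{jj}=2i\sum_{k\ne j}U'(x_{jk})$.
Therefore
\be\label{lax}
\dot L-i[L,M]={\rm diag}\Big(\dot p_j+2\sum_{k\ne j}U'(x_{jk})\Big).
\ee
The right side vanishes exactly when (\ref{newton}) holds. In that case the
evolution (\ref{evol}) preserves (\ref{eig}).

\medskip
{\it Step 3: necessity.} Let $\psi$ solve (\ref{yang}), and put
$V=g[I(x)+I(-x)]$. Near $x_j+iK'$,
\be\label{I}
I=-\epsilon\left[|a_j|^2z^{-2}+2\re(\bar a_jb_j)\,z^{-1}+O(1)\right].
\ee
One of $a_j,a_{j'}$ is nonzero, and the triple pole of $E$ must cancel there. This
gives $g\epsilon(|a_j|^2+|a_{j'}|^2)=2$, hence $g=\epsilon$ and (\ref{self}).

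The residue of $V$ at $x_j+iK'$ is the real number
\[
R_j=-2\re(\bar a_jb_j)+2\re(\bar a_{j'}b_{j'})=-R_{j'}\,.
\]
It adds $R_ja_j$ to the coefficient of $z^{-2}$ in (\ref{E}). That coefficient must
vanish. Multiplying it by $\bar a_j$ and taking the real part gives
$R_j|a_j|^2=2\re(\bar a_jb_j)$. Consequently
\[
R_j=-R_j\left(|a_j|^2+|a_{j'}|^2\right)=-2R_j\,,
\]
so $R_j=0$. By Liouville's theorem $V$ has the form (\ref{V}), and setting $x=0$
gives the stated $V_0$. Step 1 now yields (\ref{eig}) and (\ref{evol}).

Differentiating (\ref{eig}) gives $(\dot L-i[L,M])a=0$. So (\ref{newton}) holds for
each $j$ with $a_j\ne0$, and by mirror symmetry for all $j$.

\medskip
{\it Step 4: sufficiency.} Eq. (\ref{eig}) says that $b_j=i(p_j-\kappa)a_j$, so the
residues in (\ref{I}) vanish. Hence
\be\label{I2}
I=\epsilon\sum_j|a_j|^2\dn^2(x-x_j)+I_0(t)\,.
\ee
By (\ref{self}), the potential $\epsilon[I(x)+I(-x)]$ equals (\ref{V}) with the
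stated $V_0$. Step 1 shows that $\psi$ solves (\ref{yang}).

\medskip
{\it Step 5: the conditions propagate.} The solution of (\ref{newton}) is global
and free of collisions, since $\sum p_j^2+2\sum_{j<k}U(x_{jk})$ is conserved. It
stays mirror-symmetric by uniqueness. The function $V_0$ affects only the common
phase of $a$ and does not depend on that phase. So (\ref{evol}) has a global
solution, which obeys (\ref{eig}) by Step 2. It remains to prove (\ref{self}) for
all $t$.

We show that $w_j=|a_j|^2$ solves the linearization of (\ref{newton}). This is a
finite-dimensional form of the usual squared-eigenfunction symmetry. Write the
linearization as $\delta\ddot x=-{\cal H}\,\delta x$, where ${\cal H}(t)$ is
symmetric. Along any of its solutions, (\ref{lax}) gives
$\delta\dot L=i[\delta L,M]+i[L,\delta M]$. Hence
\[
\frac d{dt}\left(a^\dagger\,\delta L\,a\right)=i\,a^\dagger[L,\delta M]\,a=0\,.
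\]
Now $a^\dagger\delta L\,a=\frac12w\cdot\delta\dot x+\eta\cdot\delta x$ for some
vector $\eta(t)$ which does not depend on the variation. Therefore
\[
\left(\tfrac12\dot w+\eta\right)\cdot\delta\dot x
+\left(\dot\eta-\tfrac12{\cal H}w\right)\cdot\delta x=0\,.
\]
At any given time $\delta x$ and $\delta\dot x$ are arbitrary, so
$\ddot w=-{\cal H}w$.

The matrix ${\cal H}$ annihilates constant vectors and commutes with the
permutation $j\to j'$. So $D_j=w_j+w_{j'}-2$ obeys $\ddot D=-{\cal H}D$. Finally,
$\dot w_j=4\sum_{k\ne j}h'(x_{jk})\im(\bar a_ja_k)$. Conditions (\ref{self}) and
(\ref{self2}) at $t=0$ thus say that $D(0)=\dot D(0)=0$, and so $D\equiv0$.
$\square$

\bigskip
\noindent{\bf Appendix B: Proof of Theorem 2}

Modulo $\Lambda$, both $\chi(x)$ and $\chi(-x)$ have the pole set
$\Pi=\{\pm\Delta+iK'\}$. Hence $V=g[I(x)+I(-x)]$ can have double poles only on
$\Pi\cap\bar\Pi$. But $V=-(i\psi_t+\psi_{xx})/\psi$ has a double pole at each point
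of $\Pi$. So $\Pi=\bar\Pi$, that is, $\bar\Delta\equiv\pm\Delta$. Since no pole is
real, $\Delta$ lies modulo $\Lambda$ either in $\mathbb R$ or in
$K\mathbb Z+i\mathbb R$. Because $2\Delta\notin\Lambda$, it cannot pass from one
case to the other. Put $S=|a_1|^2+|a_2|^2$ and $T=2\re(a_1\bar a_2)$.

\medskip
{\it Real $\Delta$.} We may take $0<\Delta<K$, and Theorem 1 applies. If
$\kappa\ne0$, a reflection makes $\kappa>0$, and the derivation in Sec. 2 gives
Solutions I to III.

If $\kappa=0$, then $p=h(y)=0$, so $f=\dn$ and $y=K$. Here $f_-f_+=\sqrt{1-m}$ and
$V=S(f_-^2+f_+^2)+2Tf_-f_+$, so $S=2$ and $V_0=2T\sqrt{1-m}$. Eq. (\ref{evol}) is
diagonal in $a_1\pm a_2$, and $h'(K)=-\sqrt{1-m}$. This gives Solution IV.

\medskip
{\it The second case.} For the functions (\ref{ans2}), translation by $K$ preserves
Eq. (\ref{yang}), because $I$ has period $2K$. So we may take $\Delta$ imaginary.
Then $p$ and $h(y)=i\nu$ are imaginary, and
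\[
V=g\left[T(f_-^2+f_+^2)+2Sf_-f_+\right].
\]
The triple poles of $E$ cancel only if $g\epsilon T=2$. The residues of $V$ at
$\pm\Delta+iK'$ are $\mp2ig\epsilon S\nu$. With $\hat p=p-g\epsilon S\nu$, the
double poles of $E$ cancel only if
\[
(\hat p-\kappa)a_1=\nu a_2\,,\qquad(\hat p+\kappa)a_2=\nu a_1\,.
\]
Multiply these by $\bar a_2$ and $\bar a_1$ respectively, add, and take the real
part. This gives $T\re\hat p=S\nu$, that is, $-2S\nu=S\nu$. Hence $h(y)=0$.

Of $\cs$, $\ds$ and $\ns$, only $\ns$ vanishes on the imaginary axis. So
$f=\sqrt m\sn$, $\Delta\equiv\pm iK'/2$ and $p=\kappa=0$. Now $f_-f_+=\sqrt m$, so
$V$ has the form (\ref{V}) with $V_0=-4+2gS\sqrt m$. Step 1 of Appendix A, with
$\cs^2(iK')=-1$ and $h'(iK')=\sqrt m$, gives exactly Solution V. $\square$

\bigskip
\noindent{\bf Appendix C: Proof of Theorem 3}

We need two facts about $L$ and $M$ for $h=\csch$. They follow from the identities
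\be\label{XL}
[X,L]=2i\left(X^{1/2}{\bf 1}{\bf 1}^TX^{1/2}-X\right),\qquad
\dot X=i[X,M]+2(XL+LX)\,,
\ee
which are checked entry by entry.

(a) {\it The eigenvalues $P_1,\dots,P_N$ of $L$ are distinct.} Otherwise some
eigenvector $b$ is orthogonal to $X^{1/2}{\bf 1}$. Then
$0=b^\dagger[X,L]b=-2i\,b^\dagger Xb$, which contradicts $X>0$.

(b) {\it Suppose (\ref{newton}) holds and, for a fixed function $G$, the matrix
$G(L)$ has zero diagonal throughout a time interval. Then $G(P_n)=0$ for all $n$.}
To prove this, let $Q$ be the unitary solution of $i\dot Q=MQ$ with $Q(0)=1$. By
(\ref{lax}) and (\ref{XL}),
\[
Q^\dagger LQ=L(0)\,,\qquad Q^\dagger XQ=e^{2tL(0)}X(0)e^{2tL(0)}\,.
\]
Hence $0={\rm tr}\,[XG(L)]=\sum_nC_nG(P_n)e^{4P_nt}$, where the $C_n>0$ are the
diagonal entries of $X(0)$ in the eigenbasis of $L(0)$. By (a) the exponentials
are linearly independent, which proves (b).

At $m=1$ we have $K'=\pi/2$. The functions $E$, $V$ and $I$ are rational in $e^x$
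and bounded as $\re x\to\pm\infty$, so the Liouville arguments of Appendix A still
apply.

\medskip
{\it Pulses.} Theorem 1 holds without change, so $g=1$. Let $\Pi_\kappa$ be the
spectral projector of $L$ for the eigenvalue $\kappa$. By (a), (\ref{eig}) and
(\ref{self}), $aa^\dagger=N\Pi_\kappa$. The permutation $j\to j'$ takes $L$ to
$-L$. So (\ref{self}) says that $N(\Pi_\kappa+\Pi_{-\kappa})-2$ has zero diagonal.
By (b) every eigenvalue equals $\pm\kappa$, and by (a) $N\le2$. The case $N=1$
gives $e^{it}\sech x$. The case $N=2$ gives Solution VIII, by the derivation in
Sec. 2.

\medskip
{\it Kinks.} Let $\tilde L,\tilde M$ be the matrices (\ref{LM}) for $h=\coth$. Then
$\tilde M{\bf 1}=0$ and ${\cal A}=\tilde L+i{\bf 1}{\bf 1}^T$. In Step 1 of
Appendix A the constant $c$ is added to $b_j$, and $E$ must also vanish at
$x=-\infty$. So $E=0$ is equivalent to
\be\label{kc}
(\kappa-\tilde L)a=ic{\bf 1}\,,\qquad i\dot a=(\tilde M+\kappa^2-V_0)a\,,\qquad
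i\dot c=(\kappa^2-V_0)c\,.
\ee
Given the last two equations, the vector $Z=(\kappa-\tilde L)a-ic{\bf 1}$ obeys
\[
i\dot Z=(\tilde M+\kappa^2-V_0)Z-i\big(\dot{\tilde L}-i[\tilde L,\tilde M]\big)a\,.
\]
As before, $Z\equiv0$ forces (\ref{newton}), and (\ref{newton}) preserves $Z=0$.
Steps 3 and 4 are otherwise unchanged. Thus (\ref{kin}) is a solution exactly when
$g=-1$, Eqs. (\ref{newton}), (\ref{self}) and (\ref{kc}) hold, and $V_0=-2I_0$.

Let $c_-=c-\sum_ja_j$ be the value of $\chi$ at $x=-\infty$. It obeys the same
equation as $c$, so $\rho=|c_-|$ is constant. By (\ref{I2}), $I_0=\rho^2$. The
first equation in (\ref{kc}) reads $(\kappa-{\cal A})a=ic_-{\bf 1}$. The matrix
${\cal A}$ has no real eigenvalue, so $\rho>0$ and $\psi$ has the form
(\ref{kinsol}).

It remains to impose (\ref{self}). From ${\cal A}-{\cal A}^\dagger=2i{\bf 1}{\bf 1}^T$
we get
\[
aa^\dagger=\frac{\rho^2}{2i}\left[(\kappa-{\cal A})^{-1}-(\kappa-{\cal A}^\dagger)^{-1}\right].
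\]
Conjugation by a diagonal matrix does not change diagonal entries. Therefore
\[
|a_j|^2=\rho^2\Big[\big(1+(L-\kappa)^2\big)^{-1}\Big]_{jj}\,,
\]
and $|a_{j'}|^2$ is the same expression with $L\to-L$. So (\ref{self}) says that
$G(L)$ has zero diagonal, where
\[
G(P)=\frac{\rho^2}{1+(P-\kappa)^2}+\frac{\rho^2}{1+(P+\kappa)^2}-2\,.
\]
By (b) this holds if and only if $G(P_n)=0$ for all $n$, which is
Eq. (\ref{quart}). A quartic has at most four roots, so (a) gives $N\le4$. The
cases $N=1,\dots,4$ are realized in Sec. 3. $\square$

\bigskip
\noindent{\bf Appendix D: Proof of Theorem 4}

Let $\hat\psi(x)=\overline{\psi(-\bar x)}$ and $V=2g\psi\hat\psi$. Then
\[
i\psi_t+\psi_{xx}+V\psi=0\,,\qquad -i\hat\psi_t+\hat\psi_{xx}+V\hat\psi=0\,.
\]
The first equation shows that $V$ has period $2iK'$. By its definition, $V$ is
$e^{2i\kappa x}$ times a function with this period. Hence $\kappa=0$.

At a pole of either function $V=-2z^{-2}+\cdots$, so $\psi$ and $\hat\psi$ have the
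same poles. Write $\psi\propto z^{-1}+b+\cdots$ and
$\hat\psi\propto z^{-1}+\hat b+\cdots$. The residue of $V$ is $R=-2(b+\hat b)$. The
orders $z^{-2}$ of the two equations give $i\dot x_j-2b+R=0$ and
$-i\dot x_j-2\hat b+R=0$, whose sum is $3R=0$. Thus $V$ has the form (\ref{V}) and
is even in $x$. In particular $\psi(x,t)$ and $\psi(-x,t)$ solve the same linear
equation, to which Step 1 of Appendix A applies.

\medskip
(i) Equality of the pole sets gives the two cases for $\Delta$ in Appendix B. So
$p$ and $h(y)$ are both real or both imaginary. Then $La=0$ requires
$p^2+h^2(y)=0$, which forces $p=h(y)=0$. Thus $f$ and $\Delta$ are as in
Solution IV or V.

By (\ref{evol}), the relative phase of the even and odd parts $\psi_e,\psi_o$
rotates at the rate $4|h'(y)|\ne0$. But the odd part of $V$ is
$4ig\im(\psi_o\bar\psi_e)$, and it vanishes for all $t$. So $\psi_e=0$ or
$\psi_o=0$. Then $\psi$ solves Yang's equation, and Theorem 2 gives the claim.

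\medskip
(ii), (iii) For pulses the kernel of $L$ is at most one-dimensional, by fact (a) of
Appendix C. For kinks $a=-ic_-{\cal A}^{-1}{\bf 1}$ is determined by $c_-$. In both
cases $\psi(-x,t)$ is a multiple of $\psi(x,t)$. So $\psi$ is even or odd, and
Theorem 3 applies with $\kappa=0$.

For pulses this gives $N=1$. For kinks (\ref{quart}) becomes
$(P^2+1)(P^2+1-\rho^2)=0$, so $N\le2$. An odd solution with $N=2$ would have $c=0$
and $\tilde La=0$. This is impossible, because $\det\tilde L=-p^2-\coth^2y\ne0$.
The solution is therefore even, which means $a_2=-a_1$. $\square$

\end{document}
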